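\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{qu}[thm]{Question}

\newcommand\up[1]{^{(#1)}}
\newcommand\E{\mathbb{E}}
\newcommand\F{\mathbb{F}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\Var{Var}

\title{Asymptotics for the size Ramsey number of books}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The book $B_n\up k$ is the join of $K_k$ with an independent set of $n$ vertices. Erd\H os, Faudree, Rousseau, and Schelp raised the problem of estimating its size Ramsey number in 1978, and Conlon, Fox, and Wigderson determined it up to a constant factor. We prove the asymptotic formula $\hat r(B_n\up k)=(\beta+o(1))k2^kn^2$, where $k$ is large and $n$ is large in terms of $k$. The constant $\beta$ is the value of an explicit optimization problem and lies between $0.818$ and $0.939$. We prove the same kind of formula for $\hat r(B_{\alpha n}\up k,B_n\up k)$, with a constant that is asymptotic to $\frac23\sqrt\alpha$ as $\alpha\to0$.
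\end{abstract}

\section{Introduction}

A graph $G$ is \emph{Ramsey} for a pair of graphs $(H_1,H_2)$ if each red/blue coloring of its edges produces a red $H_1$ or a blue $H_2$. The \emph{size Ramsey number} $\hat r(H_1,H_2)$ is the least number of edges in such a host graph $G$, and we abbreviate $\hat r(H,H)$ to $\hat r(H)$. This parameter goes back to Erd\H os, Faudree, Rousseau, and Schelp \cite{EFRS}, who asked how it grows for four families: paths, complete bipartite graphs, cliques with pendant edges, and books. Beck \cite{Beck} showed that it is linear for paths. For complete bipartite graphs with one side much larger than the other, even the leading constant is known. Pikhurko \cite{Pikhurko} reduced that problem to an optimization over weighted hosts, showed that complete bipartite hosts are asymptotically best, and obtained a formula which gives $\hat r(K_{k,n})=(e/2+o(1))k^22^kn$ when $n$ is large in terms of $k$.

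Less is known for books. The \emph{book} $B_n\up k$ has a clique on $k$ vertices, its \emph{spine}, and $n$ further vertices, its \emph{pages}, each joined to the whole spine. Its ordinary Ramsey number is $2^kn+o_k(n)$, by a theorem of Conlon \cite{Conlon} that was refined and extended by Conlon, Fox, and Wigderson \cite{CFW1,CFW2}. For the size Ramsey number with $n$ large, the bounds in \cite{EFRS} were $\Omega(k^2n^2)$ and $O(16^kn^2)$. Conlon, Fox, and Wigderson \cite{CFW3} found the order of magnitude, proving that
\[
 \frac1{1200}\,k2^kn^2\le \hat r(B_n\up k)\le O(k2^kn^2)
\]
for $k\ge25$ and $n$ sufficiently large. The host in their upper bound is itself a large book. This left open whether there is an asymptotic formula like the one for $K_{k,n}$.

Our main result is that there is. In both theorems below, the term $o(1)$ is smaller in absolute value than any given $\eps>0$ once $k\ge k_0(\eps)$ and $n\ge n_0(k,\eps)$.

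\begin{thm}\label{thm:main}
There is an absolute constant $\beta$, with $0.818<\beta\le\frac{76}{81}<0.939$, such that
\[
 \hat r(B_n\up k)=(\beta+o(1))\,k2^kn^2 .
\]
\end{thm}

The constant is defined in \eqref{eq:beta} by an optimization problem involving neither $k$ nor $n$. We have not found a closed form for it. The bounds above already show that the analogy with complete bipartite graphs fails in one respect: a book which is Ramsey for $B_n\up k$ must have $(2-o(1))k2^kn^2$ edges (see Section~\ref{sec:conclusion}), more than twice the optimum.

The method also applies to books with different numbers of pages. Here our bounds on the constant meet as the books become unbalanced.

\begin{thm}\label{thm:off}
For every fixed $\alpha\in(0,1]$, there is a constant $\beta(\alpha)$ such that
\[
 \hat r(B_{\alpha n}\up k,B_n\up k)=(\beta(\alpha)+o(1))\,k2^kn^2 .
\]
Moreover, $\frac23\sqrt\alpha\le\beta(\alpha)\le\frac23(1+\alpha)\sqrt\alpha$.
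\end{thm}

Informally, the proofs show that only one kind of coloring matters. In it, the vertices of high degree are cut into monochromatic cliques, and the other edges are colored at random with probabilities $\frac12\pm O(1/k)$. A particular coloring of this kind gives the lower bound in \cite{CFW3}. We show that any solution of a system of inequalities describing such colorings can be realized, however complicated the host is. Conversely, by adding a negligible number of edges to a host, we can ensure that every coloring without large books yields a solution.

Section~\ref{sec:tools} collects the tools we need. In Section~\ref{sec:limit}, we define $\beta(\alpha)$ and estimate it. The lower bound on the size Ramsey number is proved in Section~\ref{sec:lower} and the matching upper bound in Section~\ref{sec:upper}. Section~\ref{sec:conclusion} contains further remarks and a question.

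\subsection{Notation and terminology}

For vertex sets $X,Y$, not necessarily disjoint, $d(X,Y)$ is the proportion of pairs in $X\times Y$ that form edges. The pair $(X,Y)$ is \emph{$\eta$-regular} if $|d(X',Y')-d(X,Y)|\le\eta$ whenever $X'$ and $Y'$ are subsets containing at least an $\eta$ fraction of $X$ and $Y$. Passing to subsets containing at least a $\lambda$ fraction of each side leaves a $\max\{\eta/\lambda,2\eta\}$-regular pair. An \emph{extension} of a monochromatic clique is a vertex joined to all of it in the same color.

We fix $\alpha\in(0,1]$ throughout, and all constants may depend on it. The \emph{allowance} of the color red is $\alpha$ and that of blue is $1$. If an object $x$ has been given a color, then $\omega_x$ is the allowance of this color and $\bar\omega_x$ is the allowance of the other one. For weights $b_j$, we write $b(W)=\sum_{j\in W}b_j$. Logarithms are natural, and we ignore the rounding of quantities that are linear in $n$.

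\section{Tools from earlier work}\label{sec:tools}

The results in this section are either known or short variations on standard arguments.

\subsection{Regularity}

The first two lemmas are due to Conlon, Fox, and Wigderson \cite[Lemma 2.1 and Corollary 2.6]{CFW1}. We use the versions in \cite[Lemmas 2.1 and 2.3]{CFW2}.

\begin{lem}\label{lem:reg}
Given $\eta>0$ and $M_0$, there is $M$ with the following property. Any graph on at least $M_0$ vertices can be partitioned into $m\in[M_0,M]$ parts $V_i$, with sizes differing by at most one, so that, for each $i$, the pair $(V_i,V_i)$ is $\eta$-regular and so are all but at most $\eta m$ of the pairs $(V_i,V_j)$.
\end{lem}

\begin{lem}\label{lem:ext}
Let $k\ge2$ and $\eta,\zeta\in(0,1)$ with $\eta\le\zeta^3/k^2$. Let $U_1,\dots,U_k$ be vertex sets in a graph, repetitions allowed, which are pairwise $\eta$-regular and satisfy $\prod_{i<j}d(U_i,U_j)\ge\zeta$. Choose a copy of $K_k$ with $i$th vertex in $U_i$ uniformly at random. Then each vertex $v$ of the graph is adjacent to all of it with probability at least $\prod_id(\{v\},U_i)-4\zeta$.
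\end{lem}

We will apply Lemma~\ref{lem:reg} in the following form.

\begin{lem}\label{lem:cells}
Let $0<\eta<1$ and let $N$ be large in terms of $\eta$ and $t$. Suppose that the edges of $K_N$ are two-colored and its vertices are split into $t$ blocks. After deleting at most $\eta N$ vertices, we can split the blocks into \emph{cells} of size at most $\eta N$ so that the following holds. Each cell is $\eta$-regular with itself in both colors, has internal density at least $\frac13$ in some color, and is $\eta$-regular in both colors with all other cells, except for some which together cover at most $\eta N$ vertices.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:reg} to the red graph with parameters $\eta^2/(4t)$ and $M_0\ge2/\eta$. Intersect the parts with the blocks and delete each intersection containing less than an $\eta/t$ fraction of its part. Pairs of cells coming from regular pairs are $(\eta/2)$-regular in red. The statements about blue follow because the red and blue densities between large sets add up to $1-o(1)$.
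\end{proof}

We also need a weak regularity lemma for vectors. The proof is the energy increment argument of Frieze and Kannan \cite{FK}.

\begin{lem}\label{lem:weak}
For all $R,\eta>0$, there is $M$ such that the following holds. Let $f$ be a random vector in a Euclidean space, defined on a finite probability space, with $\|f\|\le R$. Any partition $\mathcal P_0$ of the probability space has a refinement $\mathcal P$ with at most $M|\mathcal P_0|$ parts such that $g=f-\E[f\mid\mathcal P]$ satisfies $\Pr(\langle g,w\rangle>\eta)\le\eta$ whenever $\|w\|\le2R$.
\end{lem}

\begin{proof}
If the current partition fails for some $w$, refine it by the event $\langle g,w\rangle>\eta$. The resulting change $\Delta$ in $\E[f\mid\mathcal P]$ satisfies $2R\,\E\|\Delta\|\ge\E[\mathbf 1_{\langle g,w\rangle>\eta}\langle g,w\rangle]\ge\eta^2$. By Pythagoras, $\E\|\E[f\mid\mathcal P]\|^2$ increases by at least $\eta^4/(4R^2)$. This quantity never exceeds $R^2$, so the process stops after a bounded number of steps.
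\end{proof}

\subsection{Independent sets}

The next lemma uses the partition argument of Lov\'asz \cite{Lovasz}.

\begin{lem}\label{lem:decor}
Let $(g_u)_{u\in A}$ be vectors of norm at most $2R$. Suppose that, for each $u$, at most $\Delta$ other indices $u'$ have $\langle g_u,g_{u'}\rangle>\eta$. For every positive integer $p$, there is a graph on $A$ of maximum degree at most $\Delta/p$ in which every independent set $S$ satisfies
$\|\sum_{u\in S}g_u\|\le\sqrt\eta\,|S|+2R\sqrt{p|S|}$.
\end{lem}

\begin{proof}
Join $u$ to $u'$ if $\langle g_u,g_{u'}\rangle>\eta$. Partition $A$ into $p$ sets so as to minimize the number of edges inside the sets, and keep only these edges. By minimality, each vertex keeps at most $\Delta/p$ of them. If an independent set meets one of the $p$ sets in $s$ vertices, then the sum of their vectors has norm at most $(\eta s^2+4R^2s)^{1/2}\le\sqrt\eta\,s+2R\sqrt s$. Now add these bounds and use the Cauchy--Schwarz inequality.
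\end{proof}

The last lemma adds a variance estimate to the random ordering proof of the Caro--Wei bound \cite{Caro,Wei}.

\begin{lem}\label{lem:carowei}
Let $M_u$ be the closed neighborhood of $u$ in some graph. Suppose that $|M_u|\le\Delta$ and $0\le p_u\le\min\{p,1/|M_u|\}$ for all $u$. Then there is a random independent set $S$ with $\Pr(u\in S)=p_u$ for all $u$ and $\Var|S|\le(1+p\Delta)\sum_up_u$.
\end{lem}

\begin{proof}
Order the vertices at random. If $u$ comes first in $M_u$, put it in $S$ with probability $p_u|M_u|$, independently for different $u$. Two distinct non-adjacent vertices $u,v$ both come first in their neighborhoods with probability $(1/|M_u|+1/|M_v|)/|M_u\cup M_v|$. Hence the events $u\in S$ and $v\in S$ have covariance
\[
 p_up_v\frac{|M_u\cap M_v|}{|M_u\cup M_v|}\le p_u\,p\,\frac{|M_u\cap M_v|}{|M_u|}.
\]
The sum of this over $v$ is at most $p_up\Delta$. Adjacent vertices have non-positive covariance.
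\end{proof}

\section{The limiting problem}\label{sec:limit}

In this section, we define $\beta(\alpha)$ and prove the numerical bounds in Theorems~\ref{thm:main} and~\ref{thm:off}. As in Pikhurko's work on bipartite graphs \cite{Pikhurko}, hosts are replaced by weighted objects.

\begin{Def}
A \emph{template} consists of finite sets $I$ and $J$, positive weights $(a_i)_{i\in I}$ and $(b_j)_{j\in J}$, and a set $N_i\subseteq J$ for each $i\in I$. It is a \emph{$\kappa$-template} if $b(J)\le\kappa$. The \emph{degree} of $j\in J$ is $x_j=\sum_{i:j\in N_i}a_i$, and the \emph{cost} of the template is $\sum_ia_ib(N_i)=\sum_jb_jx_j$.
\end{Def}

\begin{Def}
A \emph{$T$-strategy} for a template splits each $i\in I$ into finitely many \emph{classes} $c$, with $N_c=N_i$ and with positive weights $a_c$ summing to $a_i$. Each class receives a color and a \emph{bias} $h_c:J\to[-T,T]$. We require the following.
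\begin{enumerate}[label=(S\arabic*)]
\item For every class $c$, the number $z_c=\omega_c-\sum_{j\in N_c}b_je^{-h_c(j)}$ is positive.
\end{enumerate}
A red (or blue) \emph{selection} is a vector $\sigma$, indexed by the red (or blue) classes, with $0\le\sigma_c\le a_c/z_c$ and $|\sigma|=\sum_c\sigma_c\le1$. Writing $h_\sigma=\sum_c\sigma_ch_c$, we impose two conditions on every selection.
\begin{enumerate}[label=(S\arabic*),start=2]
\item If $|\sigma|=1$, then $\sum_{j\in J}b_je^{h_\sigma(j)}\le\bar\omega_\sigma$.
\item For every class $d$ of the other color, $\sum_{j\in N_d}b_je^{h_\sigma(j)-(1-|\sigma|)h_d(j)}\le\bar\omega_\sigma$.
\end{enumerate}
\end{Def}

One should think of $i$ as $a_ikn$ vertices of high degree and of $j$ as $b_j2^kn$ potential pages. The edges from a red class $c$ to $j$ are red with probability $\frac12e^{-h_c(j)/k}$. By (S1), this leaves room to cut the class into red cliques of size $z_cn$, of which there are $ka_c/z_c$. A blue spine uses at most one vertex from each red clique, so its vertices in red classes form a selection. Conditions (S2) and (S3) bound the number of pages of such a spine. The values of $h_c$ outside $N_c$ serve as a finite penalty for non-edges.

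Let $\beta_{\kappa,T}(\alpha)$ be the infimum of the costs of $\kappa$-templates that have no $T$-strategy. This is non-increasing in $\kappa$ and non-decreasing in $T$. We define
\begin{equation}\label{eq:beta}
 \beta(\alpha)=\inf_{\kappa\ge1}\ \sup_{T\ge1}\ \beta_{\kappa,T}(\alpha)\qquad\text{and}\qquad\beta=\beta(1).
\end{equation}
We first bound these constants from above, using templates with nested neighborhoods.

\begin{lem}\label{lem:beta-upper}
For all $\kappa,T\ge1$, we have $\beta_{\kappa,T}(\alpha)\le\frac23(1+\alpha)\sqrt\alpha$ and $\beta_{\kappa,T}(1)\le\frac{76}{81}$.
\end{lem}

\begin{proof}
Let $D_0(x)=\sqrt{\alpha(1-x/(1+\alpha))}$. Take $X=1+\alpha$ for the first bound, and $\alpha=1$, $X=\frac{10}9$ for the second. In each case, the claimed bound is $\int_0^XD_0$. Let $I=J=[m]$, $a_i=X/m$, and $N_i=\{i,\dots,m\}$, and choose the weights $b_j$ so that $b(N_i)=D_0((i-1)X/m)$. This is a $1$-template whose cost tends to $\int_0^XD_0$ as $m\to\infty$. It suffices to show that it has no strategy, so suppose that it has one.

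Arrange the classes along $[0,X]$ as intervals of lengths $a_c$, in increasing order of $i$. Given $x$, let $\sigma_cz_c$ be the length of the part of $c$ that lies in $[0,x]$. Let $x$ be the first point at which the sum of the $\sigma_c$ in one of the colors reaches $1$, or $x=X$ if there is no such point. Denote the sums in the two colors by $s\ge s'$. If $x\in((i-1)X/m,iX/m]$, put $D=b(N_i)$ and $\Lambda=\log(\alpha/D^2)\ge0$. Since $D>D_0(x)$,
\begin{equation}\label{eq:xlarge}
 x>(1+\alpha)(1-e^{-\Lambda}).
\end{equation}

From now on, we consider only classes with $\sigma_c>0$. For each of them, $N_i\subseteq N_c$. Write the $b$-weighted average of $h_c$ over $N_i$ as $\tau_c+\log(D/\omega_c)$. By Jensen's inequality, $z_c\le\omega_c(1-e^{-\tau_c})$, so $\tau_c>0$ and
\begin{equation}\label{eq:xsmall}
 x\le\sum_c\sigma_c\omega_c(1-e^{-\tau_c}).
\end{equation}
Let $U$ and $U'$ be the sums of $\sigma_c\tau_c$ in the two colors. Restricting (S3) to $N_i$ and applying Jensen's inequality gives $U\le s\Lambda+(1-s)\tau_d$ for each class $d$ of the second color, and similarly with the colors exchanged. Averaging over $d$, we get
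\begin{equation}\label{eq:UU}
 s'U\le ss'\Lambda+(1-s)U'\qquad\text{and}\qquad sU'\le ss'\Lambda+(1-s')U.
\end{equation}
If $s=1$, then (S2) gives $U\le\Lambda$ in the same way, and \eqref{eq:UU} gives $U'\le\Lambda$. By concavity, \eqref{eq:xsmall} then contradicts \eqref{eq:xlarge}. Thus $s<1$ and $x=X$. By \eqref{eq:xsmall}, this forces $X<1+\alpha$, which proves the first bound.

Now let $\alpha=1$ and $x=X=\frac{10}9$, so that $D>\frac23$ and $w=s+s'\in(1,2)$. Substituting each inequality of \eqref{eq:UU} into the other shows that $(w-1)U$ and $(w-1)U'$ are at most $ss'\Lambda\le w^2\Lambda/4$. With $y=w/(w-1)>2$, it follows from \eqref{eq:xsmall} that
\[
 \tfrac{10}9\le w\bigl(1-e^{-(U+U')/w}\bigr)<w\bigl(1-(2/3)^y\bigr).
\]
This rearranges to $9(2/3)^y<(10-y)/y$. Hence $y<10$ and $F(y)=\log\frac{9y}{10-y}-y\log\frac32$ is negative. However, $F(2)=0$ and $F(4)=\log\frac{32}{27}>0.16$, while $F'(y)=\frac{10}{y(10-y)}-\log\frac32$ is positive on $[2,4]$ and greater than $-0.006$ on $[4,10)$. So $F\ge0$ on $[2,10)$, a contradiction.
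\end{proof}

For the lower bounds, we use strategies in which the bias at $j$ depends on the degree of $j$.

\begin{lem}\label{lem:profile}
For all $\kappa\ge1$ and $0<\eta<\frac1{10}$, there is $T$ such that the following holds. Suppose that a $\kappa$-template has no $T$-strategy, and let $D(x)=(1+\eta)\,b(\{j:x_j>(1-\eta)x\})$. Then, for every $z\in(0,1-\eta]$,
\begin{enumerate}[label=(\alph*)]
\item $D(z)\ge\sqrt{\alpha(1-z)}$;
\item if $\alpha=1$, there is $\theta\in[0,1]$ with $D((1+\theta)z)\ge((1-z)/D(z))^\theta$.
\end{enumerate}
\end{lem}

\begin{proof}
Call $j$ \emph{heavy} if $x_j>(1-\eta)z$ and \emph{light} otherwise. In each part, we will choose a number $t$ with $D(z)e^{-t}\le1-z$ and with $|t|$ bounded in terms of $\kappa$ and $\eta$. Put $t_j=t$ for heavy $j$ and $t_j=\sqrt T$ for light $j$. Every class has bias $t_j$ at $j\in N_c$ and $-T$ elsewhere. For large $T$,
\[
 \sum_{j\in N_c}b_je^{-h_c(j)}\le\frac{1-z}{1+\eta}+\kappa e^{-\sqrt T}\le1-z.
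\]
All our classes will have $\omega_c=1$, so $z_c\ge z$. Given a selection $\sigma$, let $y_j=\sum_{c:j\in N_c}\sigma_c$.

If (a) fails, take $t=\frac12\log(\alpha/(1-z))$ and make each $i$ a single blue class. Only (S2) needs checking. For light $j$, we have $y_j\le x_j/z\le1-\eta$, so $h_\sigma(j)\le\sqrt T-\eta T$. The heavy $j$ contribute at most $D(z)e^t/(1+\eta)\le\alpha/(1+\eta)$. For large $T$ we have a strategy, a contradiction.

If (b) fails, take $t=\log(D(z)/(1-z))$, which is non-negative by (a). Then $D((1+\theta)z)e^{\theta t}<1$ for all $\theta\in[0,1]$. Split each $i$ into a red class and a blue class of equal weight, so that $y_j\le x_j/(2z)$. The exponent at $j$ in (S2) or (S3) is
\[
 (2y_j-1)t_j-(|\sigma|-y_j)(T-t_j).
\]
For light $j$, this is at most $-\eta\sqrt T$. Let $\theta=\max\{2|\sigma|-1,0\}$. If $j$ is heavy but $x_j\le(1-\eta)(1+\theta)z$, then $|\sigma|>\frac12$ and $y_j\le(1-\eta)|\sigma|$, so the exponent is at most $t-\eta(T-t)/2$. The remaining $j$ contribute at most $D((1+\theta)z)e^{\theta t}/(1+\eta)<1/(1+\eta)$. Again, we have a strategy for large $T$.
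\end{proof}

\begin{lem}\label{lem:beta-lower}
We have $\beta(\alpha)\ge\frac23\sqrt\alpha$ and $\beta>0.818$.
\end{lem}

\begin{proof}
In Lemma~\ref{lem:profile}, the cost of the template is $\frac{1-\eta}{1+\eta}\int_0^\infty D$. As $\eta$ is arbitrary, part (a) gives the first bound.

For the second, it suffices to show that $\int D\ge0.8186$ when $\alpha=1$. Let $d=D(0.9)\ge\sqrt{0.1}$. Since $D$ is non-increasing, we may assume that $d<1$. Part (b) gives $\theta\le1$ with $d\ge D(0.9(1+\theta))\ge(10d)^{-\theta}$, so $\theta\ge\theta_0=\log(1/d)/\log(10d)$. By log-concavity in $\theta$,
\[
 \theta(10d)^{-\theta}\ge\min\{d\theta_0,\,1/(10d)\}\ge0.4(1-d).
\]
The last step uses $d(1-d)\le\frac14$, $\log(1/d)\ge2(1-d)/(1+d)$, and $\log(10d)\le5d/(1+d)$. (In the last of these, the difference of the two sides is smallest at $d=(3-\sqrt5)/2$, where it exceeds $0.04$.) Splitting the integral at $1-d^2$ and $0.9$ and using (a) on the first interval, we obtain
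\begin{align*}
 \int_0^\infty D&\ge\tfrac23(1-d^3)+d(d^2-0.1)+0.36(1-d)\\
 &=\tfrac23+0.36+\tfrac13d^3-0.46d\ \ge\ \tfrac23+0.36-\tfrac23(0.46)^{3/2}>0.8186.\qedhere
\end{align*}
\end{proof}

\section{The lower bound}\label{sec:lower}

In this section, we turn strategies into colorings.

\begin{prop}\label{prop:lower}
Let $0<\eps<\frac1{100}$, $\kappa=80/\eps$, and $T\ge1$. Suppose that $k$ is large in terms of $\eps$ and $T$, and that $n$ is large in terms of $k$. Then every graph $G$ with fewer than $\beta_{\kappa,T}(\alpha)k2^kn^2$ edges has a coloring in which each monochromatic $k$-clique $Q$ has fewer than $(\omega_Q+10\eps)n$ extensions.
\end{prop}

We begin with an outline. We read a template off $G$ and take a strategy for it. We would like to cut each class into monochromatic cliques, but the vertices of $G$ may all have different neighborhoods, so the classes are far too small for this. Instead, we group the classes into a bounded number of parts using Lemma~\ref{lem:weak}, and cut these parts into cliques. A spine might still pick an atypical vertex from every clique. To prevent this, we prescribe the colors of a few more edges, supplied by Lemma~\ref{lem:decor}. Vertices of very large degree are handled with a degree-dependent bias, following \cite{CFW3}.

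\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $D=\eps^{-3}$, $\gamma=\eps/(e^T+3D^2)$, and $R=(\kappa T^2+D)^{1/2}$. We choose $\delta$ small in terms of these constants, then $\eta$ small in terms of $\delta$, and then $k$ and $n$ large.

We may assume that $G$ has no isolated vertices. Give every vertex measure $\mu(v)=1/(2^kn)$ and let $D_u=\mu(N(u))$. By Lemma~\ref{lem:beta-upper}, $e(G)\le2k2^kn^2$, so
\begin{equation}\label{eq:degrees}
 |\{u:D_u\ge y\}|\le4kn/y\qquad\text{for all }y>0.
\end{equation}
Let $A=\{u:D_u\ge\gamma\}$ and $B=V(G)\setminus A$. Let $H$ be the set of vertices in $B$ with at least $\eps kn/40$ neighbors in $A$, and let $W=B\setminus H$. Then $\mu(H)\le\kappa$. The template with $I=A$, $J=H$, $a_u=1/(kn)$, $b_v=\mu(v)$, and $N_u=N(u)\cap H$ has cost less than $\beta_{\kappa,T}(\alpha)$. Fix a $T$-strategy for it.

\medskip\noindent\emph{Grouping the classes.}
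For a class $c$ belonging to $u\in A$, define $f_c\in L^2(B,\mu)$ as follows. On $H$, it equals $h_c$. On $W$, it is the indicator of $N(u)$ if $D_u\le D$ and is zero otherwise. Thus $\|f_c\|\le R$. Give the classes probabilities proportional to $a_c$, partition them according to their color and the value of $\lfloor z_c/\eps\rfloor$, and apply Lemma~\ref{lem:weak}. We get at most $M$ parts, where $M$ is independent of $k$ and $n$. Let $g_c$ be $f_c$ minus the weighted mean of $f$ over the part containing $c$.

Each $u\in A$ now independently picks one of its classes, taking $c$ with probability $a_c/a_u$. It inherits the color of this class, together with $z_u,h_u,f_u$, and $g_u$. For a part $P$, let $A_P$ be the set of vertices whose class lies in $P$. By the Chernoff bound and \eqref{eq:degrees}, we can fix an outcome in which $|A_P|\le a(P)kn+\eps n$ for every $P$ and, for every $u$, at most $5\eta kn/\gamma$ other vertices $u'$ have $\langle g_u,g_{u'}\rangle>\eta$.

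Consider three graphs on $A$. For the first, let $z_P=\max_{c\in P}z_c$ and cut each $A_P$ into at most $ka(P)/(z_P+\eps)+2$ cliques of size at most $(z_P+\eps)n$. The second comes from Lemma~\ref{lem:decor} with $p=\lceil\sqrt\eta\,k\rceil$, and has maximum degree at most $5\sqrt\eta\,n/\gamma\le\eps n$. For the third, list $A$ in decreasing order of degree and cut it into consecutive cliques of size $\eps n$, the last possibly smaller. Let $F$ consist of all edges of these three graphs whose ends have the same color. Then
\begin{equation}\label{eq:degF}
 \deg_F(u)\le(z_u+4\eps)n.
\end{equation}

Let $S$ be an $F$-independent set of $r\le k$ vertices of one color. We claim that there is a selection $\sigma$ of this color, with $|\sigma|=1$ if $r=k$, such that
\begin{equation}\label{eq:approx}
 \sigma_c\le\frac{2a_c}\eps,\qquad\Bigl||\sigma|-\frac rk\Bigr|\le\frac{2M}k,\qquad\Bigl\|\frac1k\sum_{u\in S}f_u-\sum_c\sigma_cf_c\Bigr\|\le\delta.
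\end{equation}
Indeed, for $c\in P$, put
\[
 \sigma_c=\frac{a_c}{a(P)}\cdot\frac{\max\{|S\cap A_P|-2,0\}}k\le\frac{a_c}{z_c+\eps}.
\]
If $r=k$, rescale $\sigma$ to have sum $1$. This multiplies it by at most $1+\eps$, so it is still a selection. The first two bounds are now clear, and the norm in the third is at most $\sqrt\eta+4R\eta^{1/4}+4MR/k\le\delta$.

We record one more property of $S$. Let $t_u=2\log\max\{D_u,D\}$ and $y=4\eps^2k$. The $(m+1)$st vertex of $S$ in the degree order is preceded by at least $m\eps n$ vertices of $A$, so it has $D_u\le Dy/m$ by \eqref{eq:degrees}. Hence at most $y+1$ vertices of $S$ have $D_u>D$. Since $\prod_{m\ge1}\max\{1,y/m\}\le e^y$, we also get
\begin{equation}\label{eq:product}
 \prod_{u\in S}\min\{2,e^{t_u/k}\}\le2D^{2r/k}e^{2y/k}\le3D^{2r/k}.
\end{equation}

\medskip\noindent\emph{The coloring.}
An edge of $G$ that lies in $F$ gets the color of its ends. All other edges are colored independently, and those inside $A$ or inside $B$ are colored uniformly. An edge $uv$ with $u\in A$ and $v\in B$ gets the color of $u$ with probability $\frac12e^{-t/k}$, where $t=h_u(v)$ if $v\in H$ and $t=t_u$ if $v\in W$. It therefore gets the other color with probability at most $\frac12\min\{2,e^{t/k}\}$.

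Fix a $k$-clique $Q$ of $G$ and a color which it has with positive probability. The two colors are treated identically, so we take this color to be blue and write $\omega$ for its allowance. Let $S$ and $S'$ be the sets of red and blue vertices in $Q\cap A$. Then $S$ is $F$-independent. Let $r=|S|$, let $\sigma$ be as in \eqref{eq:approx}, and let $\bar z\le\omega$ be the average of $z_d$ over $d\in S'$, with $\bar z=0$ if $S'$ is empty. Let $E_An$, $E_Hn$, and $E_Wn$ be the expected numbers of vertices in $A$, $H$, and $W$ that are joined to all of $Q$ in blue. We will show that
\begin{equation}\label{eq:goal}
 E_A+E_H+E_W\le\omega+8\eps.
\end{equation}
Different vertices extend $Q$ independently, and there are only polynomially many $Q$ in terms of $n$. The proposition then follows from the Chernoff bound and a union bound.

We start with $E_A$. At most $4n/k$ vertices $w$ have $D_w>k^2$. For any other $w\in A$, each edge from $w$ to $Q\setminus S'$ is blue with probability at most $\frac34$. If $S'\ne\varnothing$ and $w$ has $m$ neighbors in $S'$ in the graph $F$, then $w$ is blue to all of $S'$ with probability at most $2^{m-|S'|}\le2^{-|S'|}+m/|S'|$. Summing over $w$ and using \eqref{eq:degF},
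\begin{equation}\label{eq:EA}
 E_A\le\frac4k+\Bigl(\frac34\Bigr)^k\frac{|A|}n+\Bigl(\frac34\Bigr)^{k-|S'|}(\bar z+4\eps)\le\Bigl(\frac34\Bigr)^{k-|S'|}\bar z+5\eps.
\end{equation}
If $Q$ meets $B$, then its common neighborhood has measure at most $\gamma$. By \eqref{eq:product}, $E_H+E_W\le\gamma(e^T+3D^2)=\eps$, and \eqref{eq:goal} follows. So assume that $Q\subseteq A$.

Next, we show that $E_W\le\eps$. If $r\le k/8$, let $D_*=\min_{d\in S'}\max\{D_d,D\}$. By \eqref{eq:product},
\[
 E_W\le D_*\cdot3D^{1/4}\cdot D_*^{-7/4}\le3D^{-1/2}\le\eps.
\]
If $r>k/8$, consider a common neighbor $v\in W$ of $S$. It satisfies $\frac1k\sum_{u\in S}f_u(v)\ge(r-y-1)/k\ge\frac1{10}$, whereas $\sum_c\sigma_cf_c(v)\le\frac2\eps\cdot\frac\eps{40}=\frac1{20}$. By \eqref{eq:approx}, the set of such $v$ has measure at most $400\delta^2$. Thus $E_W\le1200D^2\delta^2\le\eps$.

It remains to bound $E_H$. Let $\Phi=\frac1k\sum_{u\in S}h_u$. If $r=k$, then $E_H\le\int_He^\Phi\,d\mu$. Otherwise, by convexity,
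\[
 E_H\le\frac1{|S'|}\sum_{d\in S'}\int_{N(d)\cap H}e^{\Phi-(1-r/k)h_d}\,d\mu.
\]
If $r\le\sqrt k$, this is at most $e^{2T/\sqrt k}(\omega-\bar z)\le\omega-\bar z+\eps$ by the definition of $z_d$, and \eqref{eq:EA} gives \eqref{eq:goal}. If $r>\sqrt k$, then $E_A\le6\eps$. All the exponents lie in $[-T,T]$, so, by \eqref{eq:approx}, replacing $\Phi$ by $h_\sigma$ and $r/k$ by $|\sigma|$ changes each integral by at most $e^T(\sqrt\kappa\,\delta+2M\kappa T/k)\le\eps$. Now (S2) or (S3) gives $E_H\le\omega+\eps$, which completes the proof of \eqref{eq:goal}.
\end{proof}

\section{A matching upper bound}\label{sec:upper}

We now go in the opposite direction and turn colorings into strategies.

\begin{prop}\label{prop:upper}
Let $\kappa\ge1$ and $0<\eps<\alpha/10$, and let $k$ be large in terms of $\kappa$ and $\eps$. Suppose that some $\kappa$-template of cost $C\le2$ has no $k^3$-strategy. Then, for all large $n$, there is a graph with at most $(C+\eps)k2^kn^2$ edges in which every coloring has a monochromatic $k$-clique $Q$ with at least $(\omega_Q-3\eps)n$ extensions.
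\end{prop}

The host is a blow-up of the template with a small addition. Given a coloring without large books, we apply the regularity lemma to the vertices of high degree and read off biases from the densities between the cells and the potential pages. As with the blocked configurations of \cite{CFW2} (see also \cite{Conlon,CFW1}), we compare spines inside one cell with spines of the other color spread across many cells.

These comparisons give (S1)--(S3) as long as the densities are close to $\frac12$. In a plain blow-up they need not be: the coloring in Section~\ref{sec:conclusion} uses densities $0$ and $1$. This is the reason for the addition. It gives each potential page only $2n$ new neighbors, but almost always these supply cliques of both colors with which a partial spine can be completed. As a result, very large biases are of no use.

Throughout this section, $o(\cdot)$ and $O(\cdot)$ refer to $k\to\infty$ with $\kappa$ and $\eps$ fixed. They are uniform over templates, provided that $n$ is large in terms of $k$ and the template. We set $L=k^{1/10}$ and $L_\pm=L\pm\sqrt L$.

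\subsection{The host graph}

Let $q$ be a prime in $[k^5,2k^5]$. A \emph{line} is one of the $q^2$ affine maps $\ell:\F_q\to\F_q$, and we view $[2k]$ as a subset of $\F_q$. Take disjoint sets
\begin{itemize}
\item $A_i$ of size $a_ikn$ for each $i\in I$, with union $A$;
\item $B_{j,\ell}$ of size $b_j2^kn/q^2$ for each $j\in J$ and line $\ell$, with union $B$;
\item $Y_{t,x}$ of size $n/k$ for each $t\in[2k]$ and $x\in\F_q$, with union $Y$.
\end{itemize}
Let $B_j=\bigcup_\ell B_{j,\ell}$ and $B^\ell=\bigcup_jB_{j,\ell}$. Join $A_i$ completely to $B_j$ whenever $j\in N_i$, and join $B^\ell$ completely to $Y_{t,\ell(t)}$ for every $t$. Call the vertices of $A_i$ \emph{idle} if $b(N_i)<e^{-2L}$. Finally, place a complete graph on the set $X$ consisting of $Y$ and the vertices of $A$ that are not idle. Since $|X|\le(2ke^{2L}+2q)n$, the number of edges is at most
\[
 Ck2^kn^2+2\kappa2^kn^2+|X|^2=(C+o(1))k2^kn^2.
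\]
Give each vertex of $B$ measure $1/(2^kn)$, so that $\mu(B_j)=b_j$. All integrals are with respect to this measure $\mu$. From now on, $N(u)$ and $N(S)$ denote neighborhoods and common neighborhoods \emph{in $B$}.

Suppose, for a contradiction, that the host has a coloring in which each monochromatic $k$-clique $Q$ has fewer than $(\omega_Q-3\eps)n$ extensions. Apply Lemma~\ref{lem:cells} to $X$, with the sets $A_i$ and $Y_{t,x}$ as blocks and with $\eta$ very small in terms of $k$ and the template. In particular, each block loses at most a $k^{-3}$ fraction of its vertices, and we disregard the deleted vertices. Give each cell, and each of its vertices, a color in which the cell has density at least $\frac13$.

For $u,u'\in X$, we draw an \emph{arc} $u\to u'$ if their cells coincide, or are not $\eta$-regular in both colors, or have density less than $k^{-2}$ in the color opposite to that of $u$. Idle vertices are colored red and lie only in the arcs $u\to u$. Between vertices of the same color, this relation is symmetric. Let $m_un$ be the out-degree of $u$. A set is \emph{independent} if its vertices have the same color and there are no arcs between distinct members.

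For $u\in X$ and $v\in N(u)$, write the density from $v$ to the cell of $u$, in the color of $u$, as $\frac12(1-\gamma_u(v)/k)$. The density in the other color is then $\frac12(1+\gamma_u(v)/k)$. Let $P_S=\prod_{u\in S}(1+\gamma_u/k)$.

\begin{lem}\label{lem:raw}
Let $u,d\in X$ and let $S\subseteq X$ be an independent set of size $r$. Then
\begin{align}
 m_u+\int_{N(u)}(1-\gamma_u/k)^k&\le\omega_u-3\eps+o(1),\label{eq:R1}\\
 \int_{N(S)}P_S&\le\bar\omega_S-3\eps+o(1)\qquad\text{if }r=k.\label{eq:R2}
\end{align}
If $r<k$, the vertex $d$ has the color opposite to $S$, and there is no arc from $S$ to $d$, then
\begin{equation}\label{eq:R3}
 \int_{N(S)\cap N(d)}P_S\,(1-\gamma_d/k)^{k-r}\le\omega_d-3\eps+o(1).
\end{equation}
\end{lem}

\begin{proof}
In each case, we use Lemma~\ref{lem:ext} to bound from below the expected number of extensions of a random monochromatic $K_k$. The host has at most a constant times $n$ vertices, with the constant depending only on $k$ and the template. Hence the total error is $o(n)$ if $\zeta$ and $\eta$ are small enough.

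For \eqref{eq:R2}, use the cells of $S$ and the color opposite to $S$. For \eqref{eq:R3}, use these cells together with $k-r$ copies of the cell of $d$. In both cases, we count extensions in $B$. For \eqref{eq:R1}, use $k$ copies of the cell of $u$ and the color of $u$. The extensions in $B$ give the integral. All but $2\eta|X|$ of the out-neighbors of $u$ lie in cells which have density at least $1-k^{-2}$ to the cell of $u$ in this color. By convexity, they contribute a further $(1-k^{-2})^k(m_un-2\eta|X|)$. This shows first that $m_u\le1$ and then that \eqref{eq:R1} holds.
\end{proof}

In particular, all out-degrees are at most $n$. Markov's inequality and \eqref{eq:R1} also give
\begin{equation}\label{eq:tail}
 \mu(\{v\in N(u):\gamma_u(v)<-t\})\le(1+t/k)^{-k}\le2e^{-t}\qquad\text{for }0\le t\le L_+.
\end{equation}

\subsection{Truncating the biases}

Define $\tr(y)=\frac L{L_+}\max\{-L_+,\min\{L_+,y\}\}$, an odd function with values in $[-L,L]$. Whenever $y_1,\dots,y_k\ge-L_+$, we have
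\begin{equation}\label{eq:trunc}
 \exp\Bigl(\frac1k\sum_t\tr(y_t)\Bigr)\le(1+o(1))\prod_t(1+y_t/k)+o(1).
\end{equation}
To see this, we may assume that all $y_t\le L_+$. We then use $e^{\lambda x}\le e^x+1-\lambda$ with $\lambda=L/L_+$, followed by $x\le\log(1+x)+x^2$ for $|x|\le\frac12$, noting that $L_+^2/k=o(1)$.

For $u\in A$, let $\phi_u=\tr(\gamma_u)$ on $N(u)$. Set $\phi_u(v)=0$ if $u$ is idle or $v\notin N(u)$. Write $\Phi_S=\frac1k\sum_{u\in S}\phi_u$. The next lemma says that Lemma~\ref{lem:raw} survives truncation. It is the only place where $Y$ is needed.

\begin{lem}\label{lem:linear}
Let $u\in A$ and let $S\subseteq A$ be an independent set of size $r$.
\begin{enumerate}[label=(\alph*)]
\item $m_u+\int_{N(u)}e^{-\phi_u}\le\omega_u-3\eps+o(1)$.
\item If $r=k$, then $\int_{N(S)}e^{\Phi_S}\le\bar\omega_S-3\eps+o(1)$.
\item If $r\le(1-\eps/2)k$, there is a set $G_S\subseteq B$, containing at least a $1-1/k$ fraction of each $B_j$, such that $\int_{N(S)\cap G_S}e^{\Phi_S-(1-r/k)L}=o(1)$.
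\item In the setting of (c), if $d\in A$ has the color opposite to $S$ and there is no arc from $S$ to $d$, then $\int_{N(S)\cap N(d)\cap G_S}e^{\Phi_S-(1-r/k)\phi_d}\le\omega_d-3\eps+o(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Every integrand is at most $e^L$. An integral involving an idle vertex is therefore at most $e^{-L}$, and we may assume that no vertex involved is idle. For the same reason, we may ignore those $v$ with $\gamma_{u'}(v)<-L_+$ for some $u'\in S$, since by \eqref{eq:tail} they contribute at most $2ke^{-\sqrt L}=o(1)$.

Part (b) now follows from \eqref{eq:trunc} and \eqref{eq:R2}. For (a), use \eqref{eq:trunc} and \eqref{eq:R1} where $\gamma_u\le L_+$, noting that the integrand is $e^{-L}$ elsewhere. For (d), use \eqref{eq:trunc} and \eqref{eq:R3} where $\gamma_d\le L_+$, and use (c) elsewhere. It remains to prove (c).

Choose a uniformly random line $\ell$ and then a uniformly random $y_t\in Y_{t,\ell(t)}$ for each $t\in[2k]$. The $y_t$ are pairwise independent, and each is uniform on a set of size $qn/k\ge k^4n$. The probability that some $y_t$ was deleted, or receives an arc from $S$ or from another $y_{t'}$, is at most $2k\cdot k^{-3}+6k^2\cdot k^{-4}\le1/k$. Among $2k$ vertices, some $k$ have the same color. So, for at least a $1-1/k$ fraction of the lines $\ell$, there is an independent $k$-set $S_\ell\subseteq Y$ which receives no arc from $S$ and satisfies $B^\ell\subseteq N(S_\ell)$. Let $G_S$ be the union of the corresponding sets $B^\ell$.

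For each such line, we claim that there is a set $E_\ell$ of measure at most $2ke^{-L_-}$ with
\begin{equation}\label{eq:line}
 \int_{(N(S)\cap B^\ell)\setminus E_\ell}P_S\le k(1-L_-/k)^{-(k-r)}\le2ke^{(1-r/k)L_-}.
\end{equation}
Suppose first that $S_\ell$ has the same color as $S$. Let $E_\ell$ be the subset of $B^\ell$ on which $\gamma_y<-L_-$ for some $y\in S_\ell$. Its measure is bounded by \eqref{eq:tail}, and \eqref{eq:line} follows by applying \eqref{eq:R2} to $S$ together with $k-r$ vertices of $S_\ell$. If $S_\ell$ has the other color, let $E_\ell$ be the subset of $B^\ell$ on which $\gamma_y>L_-$ for every $y\in S_\ell$. Applying \eqref{eq:R2} to $S_\ell$ shows that $\mu(E_\ell)\le2e^{-L_-}$, and \eqref{eq:line} follows by summing \eqref{eq:R3} over $d\in S_\ell$.

The integrand in (c) is at most $e^{(2r/k-1)L}\le e^{(1-\eps)L}$, so the sets $E_\ell$ contribute at most $2kq^2e^{\sqrt L-\eps L}=o(1)$. Elsewhere, $e^{\Phi_S}\le2P_S+1$ by \eqref{eq:trunc}. By \eqref{eq:line}, the rest of the integral is at most $4kq^2e^{-\eps\sqrt L/2}+\kappa e^{-\eps L/2}=o(1)$.
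\end{proof}

\subsection{Extracting a strategy}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
We obtain a contradiction by constructing a $k^3$-strategy. The classes of $i$ are the undeleted vertices $u\in A_i$, with their colors and with equal weights $a_u=(1+o(1))/(kn)$.

Call $j\in J$ \emph{crowded} if $x_j>L$. The crowded $j$ have total weight at most $2/L$. If $j$ is not crowded, say that a class $d$ is \emph{shielded at $j$} if more than $\sqrt k\,n$ classes $u$ satisfy $j\in N_u$ and $u\to d$. At most $Lkn$ classes have $j\in N_u$ and each has out-degree at most $n$, so at most $L\sqrt k\,n$ classes are shielded at $j$. Let $\bar\phi_u(j)$ be the average of $\phi_u$ over $B_j$. Define $h_u(j)$ by the first applicable rule in
\[
 h_u(j)=\begin{cases}
 0&\text{if $j$ is crowded},\\
 -k^3&\text{if }j\notin N_u,\\
 L&\text{if $u$ is shielded at $j$},\\
 \bar\phi_u(j)&\text{otherwise}.
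 \end{cases}
\]
Lemma~\ref{lem:linear}(a) and Jensen's inequality give $z_u\ge m_u+2\eps$, so (S1) holds.

Define a \emph{near-selection} in the same way as a selection, but with the weaker constraint $\sigma_u\le(1+\eps)a_u/z_u$. We will prove (S2) for near-selections, and (S3) for those with $|\sigma|\le1-\eps/2$. This is enough. Indeed, if a selection has $|\sigma|>1-\eps/2$, then $\sigma/|\sigma|$ is a near-selection, and (S3) follows from (S1), (S2), and
\[
 e^{h_\sigma-(1-|\sigma|)h_d}\le|\sigma|e^{h_\sigma/|\sigma|}+(1-|\sigma|)e^{-h_d}.
\]

\medskip\noindent\emph{Sampling from a near-selection.}
Since $m_u\le1$, every near-selection $\sigma$ satisfies
\begin{equation}\label{eq:pu}
 p_u:=(1+k^{-1/4})k\sigma_u\le\frac{1+2\eps}{(m_u+2\eps)n}\le\min\Bigl\{\frac1{m_un},\frac1{\eps n}\Bigr\}.
\end{equation}
We claim that there is an integer $r\le k|\sigma|$, equal to $k$ if $|\sigma|=1$, and a random independent set $S$ of size exactly $r$ such that
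\begin{equation}\label{eq:sample}
 \Pr(u\in S)\le2k\sigma_u\quad\text{for all }u,\qquad\sum_u\Bigl|\frac{\Pr(u\in S)}k-\sigma_u\Bigr|\le k^{-1/5}.
\end{equation}
If $|\sigma|\le k^{-1/5}$, take $S=\varnothing$. Otherwise, let $r=\lfloor k|\sigma|\rfloor$. Lemma~\ref{lem:carowei} gives a random independent set with marginals $p_u$ whose size has variance $O(k|\sigma|)$. By Chebyshev's inequality, its size is less than $r$ with probability $O(k^{-3/10})$. Condition on this not happening, and let $S$ be any subset of size $r$. The marginals of $S$ are at most $(1+O(k^{-1/4}))k\sigma_u$ and sum to $r$, which implies \eqref{eq:sample}.

\medskip\noindent\emph{Checking the inequalities.}
Fix a near-selection $\sigma$, and also a class $d$ if we are checking (S3). Let $e_j$ be the exponent at $j$ in the sum to be bounded. Call an index $j$ in this sum \emph{relevant} if it is not crowded and $\sum_{u:j\notin N_u}\sigma_u\le k^{-2}$. The other indices contribute at most $2/L+\kappa e^{L-k}=o(1)$. By \eqref{eq:pu}, $\sigma_u\le1/(\eps kn)$, so the classes shielded at a relevant $j$ have total $\sigma$-weight $O(L/\sqrt k)=o(1/L)$. Therefore,
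\begin{equation}\label{eq:hsigma}
 h_\sigma(j)\le\sum_u\sigma_u\bar\phi_u(j)+o(1).
\end{equation}
We define a near-selection $\sigma'$ and a function $\psi$ on $B$ according to three cases.
\begin{enumerate}[label=(\roman*)]
\item For (S2), let $\sigma'=\sigma$ and $\psi=0$. In this case, $G_S$ will stand for $B$.
\item For (S3) with $\sum_{u\to d}\sigma_u>k^{-1/3}$, let $\sigma'=\sigma$ and $\psi=L$. Here $d$ is shielded at every relevant $j$, as otherwise $\sum_{u\to d}\sigma_u\le k^{-2}+1/(\eps\sqrt k)$. Thus $h_d(j)=L$.
\item For (S3) with $\sum_{u\to d}\sigma_u\le k^{-1/3}$, obtain $\sigma'$ from $\sigma$ by setting these entries to zero, and let $\psi=\phi_d$. Note that $h_d(j)\ge\bar\phi_d(j)$ for every relevant $j$.
\end{enumerate}
Sample $S$ from $\sigma'$ as in \eqref{eq:sample}, and let $Z=\Phi_S-(1-r/k)\psi$, so that $|Z|\le L$. For a relevant $j$, pick $v\in B_j$ uniformly and independently of $S$. Since $Lk^{-1/5}=o(1)$, it follows from \eqref{eq:sample} and \eqref{eq:hsigma} that $e_j\le\E Z(v)+o(1)$ in each case. The event $\mathcal E$ that $v\in N(S)\cap G_S$ fails with probability at most $2k\cdot k^{-2}+1/k=3/k$. Applying Jensen's inequality conditionally on $\mathcal E$, we get
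\[
 \E\bigl[\mathbf 1_{\mathcal E}\,e^{Z(v)}\bigr]\ge(1-3/k)\,e^{\E Z(v)-6L/k}\ge(1-o(1))e^{e_j}.
\]
Let $B'$ be the union of the sets $B_j$ over relevant $j$, noting that $B'\subseteq N(d)$ in cases (ii) and (iii). Multiplying by $b_j$ and summing gives
\[
 \sum_{j\text{ relevant}}b_je^{e_j}\le(1+o(1))\,\E\int_{N(S)\cap G_S\cap B'}e^Z\le\bar\omega_\sigma-3\eps+o(1),
\]
where the last step is part (b), (c), or (d) of Lemma~\ref{lem:linear} in case (i), (ii), or (iii), respectively. This proves (S2) and (S3), so the template has a $k^3$-strategy, a contradiction.
\end{proof}

The main theorems now follow.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:off}]
Let $\eps>0$ be small. For $\kappa=80/\eps$, there is, by \eqref{eq:beta}, some $T$ with $\beta_{\kappa,T}(\alpha)\ge\beta(\alpha)-\eps$. Applying Proposition~\ref{prop:lower} with $n/(1+10\eps/\alpha)$ in place of $n$ gives
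\[
 \hat r(B_{\alpha n}\up k,B_n\up k)\ge(\beta(\alpha)-\eps)(1+10\eps/\alpha)^{-2}\,k2^kn^2.
\]
In the other direction, choose $\kappa$ with $\sup_T\beta_{\kappa,T}(\alpha)<\beta(\alpha)+\eps<2$. For every $k$, some $\kappa$-template of cost less than $\beta(\alpha)+\eps$ has no $k^3$-strategy. Applying Proposition~\ref{prop:upper} with $n/(1-3\eps/\alpha)$ in place of $n$ gives
\[
 \hat r(B_{\alpha n}\up k,B_n\up k)\le(\beta(\alpha)+2\eps)(1-3\eps/\alpha)^{-2}\,k2^kn^2.
\]
Both bounds hold for all large $k$ and all $n$ large in terms of $k$. The estimates for $\beta(\alpha)$ and $\beta$ are Lemmas~\ref{lem:beta-upper} and~\ref{lem:beta-lower}.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

We first justify the claim that books are inefficient hosts. Fix $\eps>0$, let $k$ and then $n$ be large, and consider a book whose spine has at most $a_0=2(k-1)(1-\eps)n$ vertices. Cut its spine into $k-1$ red cliques and $k-1$ blue cliques, each of size at most $(1-\eps)n$, and color the other edges in the spine uniformly at random. Join every page to the red cliques in blue and to the blue cliques in red. Then no page lies in a monochromatic $K_{k+1}$. By the calculation leading to \eqref{eq:EA}, each $k$-set in the spine has at most $(1-\eps/2)n$ expected extensions in either color, so there is a coloring with no monochromatic $B_n\up k$. A book which is Ramsey for $B_n\up k$ must therefore have more than $a_0$ vertices in its spine. The uniformly random coloring shows that it also has $N\ge(1-\eps)2^kn$ vertices in total. It thus has at least $a_0(N-a_0)\ge(2-O(\eps))k2^kn^2$ edges.

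The main remaining problem is to evaluate $\beta$. We do not expect either of our bounds to be sharp. The proof of Lemma~\ref{lem:beta-upper} tests a strategy on just one of the sets $N_i$, while the strategies in Lemma~\ref{lem:profile} treat all $i\in I$ alike. A positive answer to the following question would reduce the search for the best host to the choice of a single decreasing function.

\begin{qu}
Does the value of \eqref{eq:beta} stay the same if one only allows templates in which the sets $N_i$ form a chain?
\end{qu}

Finally, our estimates rely on $k$ being large. They do not determine the coefficient of $n^2$ in $\hat r(B_n\up k)$ for any particular $k\ge2$.

\end{document}
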